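# Classification of Gorenstein toric Fano varieties of large index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the $n$-dimensional Gorenstein toric Fano varieties whose anticanonical class is $r$ times a Cartier class, for all $r\ge (n+1)/2$. Up to free joins and duality, the corresponding lattice polytopes arise by a single explicit operation from a point or from the dual of the edge polytope of a graph. This extends the Batyrev–Juny classification of Gorenstein toric Del Pezzo varieties of dimension $n\geq 3$ to arbitrary coindex. In coindex $3$ it covers all dimensions beyond the lists of Kreuzer and Skarke. In particular, exactly $34$ polarized Gorenstein toric Mukai sixfolds are not cones.

## Introduction

Let $X$ be an $n$-dimensional Gorenstein toric Fano variety with $-K_X=rL$ for a Cartier divisor $L$. The pair $(X,L)$ is determined by a lattice polytope $P$ such that $rP$ is reflexive. One calls $P$ a *Gorenstein polytope* of *index* $r$ and *degree* $d=n+1-r$. Del Pezzo varieties correspond to $d=2$ and Mukai varieties to $d=3$. Cones correspond to lattice pyramids, which are free joins with a point. We call $P$ *indecomposable* if it is not a free join. Every Gorenstein polytope is uniquely a free join of indecomposable ones.

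Batyrev and Juny [BJ10] classified the Gorenstein polytopes of degree $2$. Besides the $16$ reflexive polygons, the non-pyramids are $P_1,\dots,P_{15}$ in dimension $3$, $Q_1,\dots,Q_5$ in dimension $4$, and $R_1$ in dimension $5$. Their conjecture that $n\ge 3d$ forces a pyramid was proved by Nill [Nil24].

Recently Knupfer and Nill [KN26] showed that an indecomposable Gorenstein polytope satisfies $n\le 2d$. They identified those with $n=2d$ as the Cayley polytopes of irreducible nef-partitions with $d+1$ parts. This reduces their enumeration to a search through the $d$-dimensional reflexive polytopes. For $n=2d-1$, Tsuchiya [Tsu26] classified the simplices by binary codes.

We treat the whole range $n\ge 2d-1$, that is, $r\geq (n+1)/2$, in every degree and without lists of reflexive polytopes. Two constructions are needed.

- A *Gorenstein edge polytope* is given by a graph on $2d$ vertices and a binary code (2.1, 2.2).
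- An *admissible extension* of a Gorenstein polytope $P'$ is given by a Minkowski sum of $k+1$ finite sets inside $P'$ (2.3). It raises the degree by $k$ and the dimension by $2k$.

**Theorem.** *Let $P$ be an indecomposable Gorenstein polytope of degree $d$ and dimension $n\ge 2d-1$. Then one of the following holds:*

1. *$n=2d$, and $P$ is obtained from a point by a sequence of admissible extensions;*
2. *$n=2d-1$, and $P$ or its dual $P^*$ is obtained from the dual of a Gorenstein edge polytope by a sequence of admissible extensions.*

*The sequences may be empty. Conversely, every polytope so obtained is Gorenstein, with $n=2d$ or $n=2d-1$ respectively. It is indecomposable if and only if the initial polytope is.*

The number of polytopes in case (1) is at least $2^{d^2/4-O(d\log d)}$ (see 3.4). For $d=3$ we obtain the following table. Its last three rows already follow from [BJ10, KN26].

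| Dimension $n$ | Non-pyramids | Indecomposable polytopes |
|---|---|---|
| 6 | 34 | 15 |
| 7 | 5 | 0 |
| 8 | 1 | 0 |
| $\ge 9$ | 0 | 0 |

In dimensions $3$ and $4$, the computer classifications [KS98, KS00] give $4319$ and $1044$ non-pyramids of degree $3$ (see [BJ10]). In dimension $5$ the theorem constructs all the polytopes. However, one polytope can arise in several ways, and we have not counted the isomorphism classes in that dimension.

The proof studies the ways of writing the interior lattice point of $rP$ as a nonnegative combination of vertices of $P$. These form a polytope $\Phi(P)$, whose vertices are half-integral in our range. A non-integral vertex produces a graph. The characterization of mixed volume one by Esterov and Gusev [EG15] produces the extensions. The main difficulty is to show that, for $n=2d-1$, the polytopes $\Phi(P)$ and $\Phi(P^*)$ cannot both be integral.

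Section 1 collects facts about faces of Gorenstein polytopes, and Section 2 describes the two constructions. Section 3 shows how to recognize an extension and settles $n=2d$. Section 4 settles $n=2d-1$. Section 5 contains the list for degree $3$.

## 1. Faces of Gorenstein polytopes

We use the language of cones [BB97, BN08]. Let $M,N$ be dual lattices of rank $n+1$. A Gorenstein polytope is given by a full-dimensional pointed cone $C\subset M_{\mathbb R}$ and points $m\in M$, $m^*\in N$ such that:

- $C$ is generated by lattice points $x$ with $m^*(x)=1$;
- $C^\vee$ is generated by lattice points $w$ with $w(m)=1$.

These two slices of the cones are $P$ and $P^*$, and we denote their vertex sets by $V$ and $W$. We call $m$ the *Gorenstein point* and $|u|:=m^*(u)$ the *height* of $u$, so that $r=|m|$. We write $u\le v$ if $v-u\in C$, and $\Sigma X$ for the sum of a finite set $X$. Put
$$c(P):=n+1-2r=2d-1-n .$$

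The polytope $P$ is a *free join* if $M=M_1\oplus M_2$ and $C=C_1\oplus C_2$ with nonzero cones $C_i\subset (M_i)_{\mathbb R}$. The factors are then Gorenstein, their degrees add up to $d$, and $P^*$ is the free join of their duals. Two such decompositions have a common refinement.

**Definition 1.1.** A *part* is a point $u\in M$ with $0\le u\le m$, or equivalently with $w(u)\in\{0,1\}$ for all $w\in W$. Let $F_u$ be the smallest face of $C$ containing $u$, and put $P_u:=F_u\cap P$. Let $G_u$ be the cone generated by the $w\in W$ with $w(u)=1$. Put $c(u):=\dim F_u-2|u|$.

The face $F_u$ is cut out by the $w$ with $w(u)=0$, and its facets are cut out by generators of $G_u$. So for $u\ne0$ the polytope $P_u$ is Gorenstein with Gorenstein point $u$, and $c(P_u)=c(u)$. Since $G_u$ is the face dual to $F_{m-u}$,
$$\dim G_u=2|u|+c(m)-c(m-u).\tag{1}$$
If $u$, $v$ and $u+v$ are parts, every $w$ vanishes on $F_u$ or on $F_v$. Hence the spans of these two faces are independent, and
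$$c(u+v)\ge c(u)+c(v).\tag{2}$$

Consider the polytope
$$\Phi(P):=\Big\{\lambda\in\mathbb R_{\ge0}^V:\ \sum_x\lambda_xx=m\Big\}\subset[0,1]^V .$$
The following rounding argument goes back to [HNP09].

**Lemma 1.2.** *Let $\lambda$ be a vertex of $\Phi(P)$. Its fractional part $u:=\sum_{\lambda_x<1}\lambda_xx$ is a part with $c(u)\ge0$. If $c(u)=0$, then all non-integral $\lambda_x$ equal $\frac12$, and the corresponding $x$ form a basis of the span of $F_u$.*

*Proof.* The set $X=\{x:0<\lambda_x<1\}\subset F_u$ is linearly independent. The lattice point $u'=\Sigma X-u$ lies in the relative interior of $F_u$, so $u'\ge u$. Thus $\dim F_u\ge\#X=|u|+|u'|\ge2|u|$. Equality forces $u'=u$. ∎

**Definition 1.3.** We call $P$ *perfect* if all vertices of $\Phi(P)$ are integral.

For every part $u$, the product $\Phi(P_u)\times\Phi(P_{m-u})$ is a face of $\Phi(P)$. Suppose that $P$ is perfect. Then every $P_u$ is perfect, and every part is a sum of vertices. Each $\lambda_x$ is positive somewhere on $\Phi(P)$, so every vertex $x$ is a part. Hence all numbers $w(x)$ are $0$ or $1$, which gives $P\cap M=V$ and $P^*\cap N=W$.

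In this case, moreover, $V$ generates $M$ and $W$ generates $N$. Indeed, take a complete flag of faces $F^i$ of $C$. Choose vertices $x_i\in F^i\setminus F^{i-1}$ and $w_i\in W$ vanishing on $F^{i-1}$ but not on $x_i$. The matrix $(w_i(x_j))$ is unitriangular.

The remaining results of this section are essentially those of Knupfer and Nill [KN26]. We prove them in the form needed later. Write $m^*=\sum_{w\in W}\mu_ww$ with all $\mu_w>0$, and put $y_u:=\sum_{w(u)=1}\mu_ww$. For $x\in V$,
$$y_u(x)=0 \text{ if } x\in F_{m-u},\qquad y_u(x)=1\text{ if } x\in F_u,\qquad 0<y_u(x)<1\text{ otherwise.}\tag{3}$$

Suppose a part $u=x_1+\dots+x_k$ is a sum of vertices. Put $\nabla_j:=\operatorname{conv}\{w\in W:w(x_j)=1\}$ and $\nabla_J:=\sum_{j\in J}\nabla_j$. By (1),
$$\dim\nabla_J=\#J+c(m)-c\Big(m-\sum_{j\in J}x_j\Big).\tag{4}$$
If $\dim(\nabla_1+\dots+\nabla_k)\le k$, the normalized $k$-dimensional mixed volume is
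$$\operatorname{MV}(\nabla_1,\dots,\nabla_k)=1+\sum_{J\ne\emptyset}(-1)^{\dim\nabla_J-\#J}\,\#(\operatorname{relint}\nabla_J\cap N).\tag{5}$$
This standard formula (cf. [Nil20]) follows by taking the $k$-fold backward difference of the mixed Ehrhart polynomial at $0$ and applying reciprocity.

We say that a part $u\neq 0$ *splits* if $u=m$ or $P$ is the free join of $P_u$ and $P_{m-u}$.

**Lemma 1.4.** *If $P_u$ is perfect and $\nabla_1+\dots+\nabla_k$ has a lattice point $y$ in its relative interior, then $u$ splits.*

*Proof.* We have $y(x)\ge1$ for all vertices $x\notin F_{m-u}$, so $y-y_u\in C^\vee$. Since $y(m)=k=y_u(m)$, we get $y=y_u$. By (3), $V\subset F_u\cup F_{m-u}$. Write $z\in M$ as $z_1+z_2$ with summands in the spans of these faces. Then $w(z_1)=w(z)\in\mathbb Z$ for all $w\in W\cap G_u$. The restrictions of these $w$ generate the lattice of $P_u^*$, because $P_u$ is perfect. Hence $z_1\in M$. ∎

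**Proposition 1.5.** *If $v$ is a part with $c(v)>c(m)$, then some nonzero part $u\le m-v$ splits.*

*Proof.* We may take $v$ maximal with this property. By (2), $c(u)<0$ for all nonzero parts $u\le m-v$. So $P_{m-v}$ is perfect by 1.2. Write $m-v=x_1+\dots+x_k$. By (4), the sum of the $\nabla_j$ has dimension less than $k$, so their mixed volume is $0$. By (5), some $\nabla_J$ has a relative interior lattice point, and 1.4 applies. ∎

**Corollary 1.6.** *If $P$ is indecomposable, then $c(v)\le c(P)$ for all parts $v\ne0$. If moreover $c(P)<0$, then $P$ is perfect and $c(P)=-1$.*

*Proof.* Apply 1.5 and 1.2. For the last claim, take for $v$ a vertex. ∎

## 2. Edge polytopes and extensions

**Definition 2.1.** Let $\Gamma$ be a graph on $\{1,\dots,2d\}$, with loops allowed and with no bipartite component. Let $\varepsilon_i$ be the standard basis vectors of $\mathbb Z^{2d}$. Let $\Lambda\subset\mathbb Z^{2d}$ be a lattice of vectors with even coordinate sum which contains $\mathbf 1=(1,\dots,1)$ and $\varepsilon_i+\varepsilon_j$ for every edge $ij$. Put
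$$P(\Gamma,\Lambda):=\operatorname{conv}\{\varepsilon_i+\varepsilon_j: ij\in\Gamma\},$$
with respect to the lattice $\Lambda$. We call it a *Gorenstein edge polytope* if it is Gorenstein with Gorenstein point $\mathbf 1$. It then has dimension $2d-1$ and degree $d$.

Every component of $\Gamma$ has an odd cycle, so $\Lambda\supset2\mathbb Z^{2d}$. Thus $\Lambda$ is given by a binary code. Graphs consisting only of loops give the simplices of [Tsu26].

Let $\Gamma(T)$ be the set of neighbours of a nonempty vertex set $T$. Call $T$ *fundamental* if it contains no edge or loop, the edges between $T$ and $\Gamma(T)$ form a connected graph, and deleting $T\cup\Gamma(T)$ leaves no bipartite component. The following is a variant of a criterion of Ohsugi and Hibi [OH06].

**Proposition 2.2.** *$P(\Gamma,\Lambda)$ is a Gorenstein edge polytope if and only if every fundamental set $T$ satisfies one of the following:*

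- *$\#\Gamma(T)=\#T+1$;*
- *$\#\Gamma(T)=\#T+2$, and every vector of $\Lambda$ has even sum over $T\cup\Gamma(T)$.*

*Proof.* A set of edges spans a hyperplane exactly when the spanning subgraph it forms has one bipartite component. The equation of the hyperplane has coefficients $1$ and $-1$ on the two colour classes of that component, and $0$ elsewhere. So the facets are given by some of the coordinates and by the forms $\ell_T(z)=\sum_{i\in\Gamma(T)}z_i-\sum_{i\in T}z_i$ with $T$ fundamental. The coordinates take the value $1$ at $\mathbf 1$. The stated condition says that $\ell_T(\mathbf 1)$ is the positive generator of $\ell_T(\Lambda)\supset2\mathbb Z$. ∎

The second construction resembles Altmann's cone attached to a Minkowski sum [Alt95].

**Definition 2.3.** Let $P'$ be a Gorenstein polytope with lattice $M'$, cone $C'$ and Gorenstein point $m'$, and let $k\ge1$. Choose finite sets $A_0,B\subset M'$, not both empty, and finite sets $A_1,\dots,A_k\subset M'$ containing $0$, such that
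$$A_0+A_1+\dots+A_k\subset P',\qquad B+2(A_1+\dots+A_k)\subset P'.$$
Let $M$ be obtained from $M'$ by adjoining basis vectors $x_1,\dots,x_k,e_1,\dots,e_k$ of height $1$. Put $e_0:=\sum x_j-\sum_{s\ge1}e_s$. The *extension* of $P'$ defined by these data is
$$P:=\operatorname{conv}\big(P',\ x_1,\dots,x_k,\ A_0+e_0,\dots,A_k+e_k,\ B+2e_0\big).$$
For $w'\in (C')^\vee$ and $s\ge1$, let $\varphi_s(w')$ be the minimum of $w'$ on $A_s$. Let $\varphi_0(w')$ be its minimum on $A_0\cup\frac12B$. The extension is *admissible* if, for each $s=0,\dots,k$, all vertices of the graph of the piecewise linear function $\sum_{i\ne s}\varphi_i$ over $(P')^*$ are lattice points.

For given $P'$ and $k$ there are finitely many data. For $a_s\in A_s$ we have a minimal linear dependence among lattice points of $P$:
$$\sum_{s=0}^k(a_s+e_s)=x_1+\dots+x_k+z,\qquad z=\sum_s a_s\in P'.\tag{6}$$

**Proposition 2.4.** *The extension $P$ is Gorenstein with Gorenstein point $m=m'+\sum x_j$ if and only if it is admissible. In this case $c(P)=c(P')$, and $P$ is indecomposable if and only if $P'$ is.*

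*Proof.* Describe a linear form by its restriction $w'$ to $M'$, its values $\alpha_j$ at $x_j$, and its values $t_s$ at $e_s$. These satisfy $\sum\alpha_j=\sum t_s$. The dual cone is given by
$$w'\in (C')^\vee,\qquad \alpha_j\ge0,\qquad t_s\ge-\varphi_s(w').$$
Let $w_{js}$ be the form with $\alpha_j=t_s=1$ and all other data zero. Since $\sum\varphi_s\ge0$, the $t_s$ of any form in the dual cone can be decreased to sum $0$ without violating their lower bounds. So the dual cone is generated by the $w_{js}$ and the polytope
$$Y:=\Big\{(w',0,t):\ w'\in (P')^*,\ \sum t_s=0,\ t_s\ge-\varphi_s(w')\Big\}.$$
All these forms take the value $1$ at $m$, and $Y$ is a face of their convex hull. Thus $m$ is a Gorenstein point if and only if $Y$ is a lattice polytope.

At a vertex of $Y$ there is an $s$ with $t_i=-\varphi_i(w')$ for all $i\ne s$. For fixed $s$, these equations define a union of faces of $Y$ which project isomorphically onto the linearity domains of $\sum_{i\ne s}\varphi_i$. The functions $\varphi_1,\dots,\varphi_k$ are integral at lattice points, so the first claim follows. The dimension grows by $2k$ and the index by $k$, so $c$ is unchanged.

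In a free join, every minimal dependent set of lattice points lies in one factor. Each new generator of $P$ occurs, together with a point of $P'$, in (6) or in the analogous relation for $B$. So $P$ is indecomposable if $P'$ is.

Conversely, let $C'=C_1\oplus C_2$ be a free join, numbered so that $C_1$ meets $A_0\cup B$. Then $\sum\varphi_s=0$ on $C_2^\vee$. Hence each of the concave functions $\varphi_s$ is linear and integral there. Every vertex of $P^*$ lies over $C_1^\vee$ or on the graph of $(-\varphi_s)_s$ over $C_2^\vee$. This exhibits $P^*$ as a free join. ∎

## 3. Recognition of extensions and polytopes of dimension $2d$

We use the following consequence of the main theorem of [EG15]. *If $k$ lattice polytopes in $\mathbb R^k$ have mixed volume $1$, then for some $l\ge1$ there are $l$ of them which are translates of faces of one $l$-dimensional unimodular simplex.*

Two distinct vertices of $P$ are called *adjacent* if some $w\in W$ is positive on both.

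**Theorem 3.1.** *Let $P$ be indecomposable with $c(P)\le0$. Let $v\ne0,m$ be a part such that $c(v)=c(P)$ and $P_{m-v}$ is perfect. Then $P$ is an admissible extension of $P_{v'}$ for some part $v'\ge v$. If $P$ is perfect, then $B=\emptyset$.*

*Proof.* Take $v$ maximal with these properties, and write $u:=m-v=x_1+\dots+x_k$ as a sum of vertices.

*Step 1. Every vertex $x\notin F_u\cup F_v$ is adjacent to every vertex $x'\in F_u$.*

Otherwise $x\in F_{m-x'}$. Choose a minimal part $u'\le u-x'$ with $x\in F_{v+u'}$. Then $u'\ne0$, and $c(v+u')<c(v)$ by 1.6 and the maximality of $v$. By 1.5, some nonzero $u''\le u'$ splits in $P_{v+u'}$. Since $x\notin F_{u''}$, we get $x\in F_{v+u'-u''}$, a contradiction.

*Step 2. $G_u$ is the cone over a product of two simplices.*

By (4) and maximality, $\dim\nabla_J>\#J$ for proper nonempty $J$, while the full sum has dimension $k$. By 1.4, no $\nabla_J$ has a relative interior lattice point. So the mixed volume is $1$ by (5).

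By [EG15], all $\nabla_j$ are translates of faces of one unimodular simplex with vertices $\sigma_0,\dots,\sigma_k$. Thus the generators of $G_u$ are some of the points $w_{js}=q_j+\sigma_s$, and every index $s$ occurs.

The function $w_{jt}\mapsto\delta_{st}$ is linear and nonnegative on $G_u$. Hence it is the restriction of a point of $C$. So there is a vertex $p_s\notin F_v$ which vanishes on all generators $w_{jt}$ with $t\ne s$.

If $p_s\in F_u$, it is adjacent to no other $p_t$. The $p_s$ cannot all lie in $F_u$, since their sum would be at most $u$ and have height $k+1$. By Step 1, none of them lies in $F_u$. By Step 1 again, each $p_s$ is adjacent to each $x_j$. Hence all the $w_{js}$ belong to $W$.

*Step 3. The vertices of $P$.*

For $x\in V$ write $w_{js}(x)=\alpha_j+\beta_s$ with nonnegative integers $\alpha_j,\beta_s$. Then
$$y_u(x)=\sum_j\alpha_j+\sum_s\tau_s\beta_s,\qquad\text{where }\ \tau_s:=\sum_j\mu_{w_{js}}>0,\quad \sum_s\tau_s=k.$$
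From $y_u(p_s)<1$ we get $\tau_s<1$. Therefore $\tau_s+\tau_t\ge1$ for $s\ne t$, with equality only if $k=1$. Renumber so that $\tau_s\ge\frac12$ for $s\ge1$.

If $x\in F_u$, then $y_u(x)=1$ and all $w_{js}(x)\le1$. So $x$ agrees on $G_u$ with some $x_j$, and hence $x=x_j$.

If $x\notin F_u\cup F_v$, then $0<y_u(x)<1$. So $\alpha=0$ and exactly one $\beta_s$ is nonzero. It equals $1$ if $s\ge1$ or if $P$ is perfect. In any case it is at most $2$, because by 1.2 and 1.6 some vertex of $\Phi(P)$ has $\lambda_x\ge\frac12$.

Put $e_s:=p_s$ for $s\ge1$, and let $M'$ be the lattice of $P_v$. It is the annihilator of $G_u$, so the $x_j$ and $e_s$ form a basis of $M/M'$. By the above, the vertices outside $F_u\cup F_v$ form sets $A_s+e_s$ and $B+2e_0$ with $A_s,B\subset M'$.

Let $z$ lie in $A_0+\dots+A_k$ or in $B+2(A_1+\dots+A_k)$. Then $z$ has height $1$ and $z+2u\in C$. The forms $w\in G_v$ vanish at $u$, so $z\in P_v$. Thus $P$ is an extension of $P_v$, and it is admissible by 2.4. ∎

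**Corollary 3.2.** *An indecomposable Gorenstein polytope with $n\ge2d$ is obtained from a point by admissible extensions with $B=\emptyset$.*

*Proof.* By 1.6, we can apply 3.1 to any vertex $v$, unless $P$ is a point. Use 2.4 and induction. ∎

A *circuit with sum $u$* consists of two disjoint sets of vertices, its *sides*, each having the part $u$ as its sum, such that this equality is the only linear relation among these vertices. A circuit lies in one factor of any free join, so $P_u$ is then indecomposable.

**Corollary 3.3.** *If $P$ is indecomposable with $c(P)=-1$, any two distinct vertices $z_1,z_2$ lie in a common circuit.*

*Proof.* By 3.1, $P$ is an extension of a face $P'\ni z_2$. By induction we may assume $z_1\notin P'$. Then $z_1$ lies in a circuit (6). If $z=z_2$ we are done. Otherwise take a circuit of $P'$ through $z$ and $z_2$, and eliminate $z$ from the two relations. ∎

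**Example 3.4.** For a bipartite graph on $\{1,\dots,d\}$, let $S\subset[0,1]^d$ be defined by $z_i+z_j\le1$ for all edges $ij$. This is a lattice polytope. The sum $S+\sum_i[0,-\varepsilon_i]$ is defined by the same inequalities in $[-1,1]^d$, so it is reflexive. By [BN08, Th. 2.6], the Cayley polytope $S*[0,-\varepsilon_1]*\dots*[0,-\varepsilon_d]$ is Gorenstein of degree $d$ and dimension $2d$.

It is indecomposable, since its affine hull is spanned by $d$ lattice parallelograms in it with a common vertex. It has $O(d^2)$ facets, and naming $2d$ of them recovers the labelled graph. This gives at least $2^{d^2/4-O(d\log d)}$ isomorphism classes.

## 4. Polytopes of dimension $2d-1$ and the classification

Let $P$ be perfect, and regard $V$ as a graph under adjacency. The polytope
$$\Pi(P):=\Big\{\lambda\ge0:\sum\lambda_xx\le m\Big\}$$
consists of the nonnegative vectors lying coordinatewise below its face $\Phi(P)$. So perfection means that $\Pi(P)$ has integral vertices, as in the theory of perfect graphs [Chv75]. We record four consequences.

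**(G1)** The maximal stable sets are the vertex sets with sum $m$. If a part $u$ is a positive combination of the vertices in a set $X$, then each $x\in X$ lies in a stable subset of $X$ with sum $u$. This follows from the integrality of a face of $\Phi(P_u)$.

**(G2)** The maximal cliques are the sets $\{x:w(x)=1\}$ for $w\in W$, and we identify them with the $w$. Indeed, suppose a clique $X$ lies in none of these sets. Then the weights $1/(\#X-1)$ on $X$ give a point of $\Pi(P)$ with total weight greater than $1$ on $X$, which is impossible.

**(G3)** The graph of $P_u$ is the induced graph on $V\cap F_u$. Its components are the graphs of the indecomposable factors of $P_u$, since they have independent spans and together generate the lattice.

**(G4)** Suppose $P^*$ is perfect too. Then there is no cyclic sequence of an odd number $l\ge3$ of distinct maximal cliques in which consecutive cliques meet and no vertex lies in three cliques. Otherwise the weights $\frac12$ would give a point of $\Pi(P^*)$ of total weight $l/2$, whereas an integral point has weight at most $(l-1)/2$ on these cliques.

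**Theorem 4.1.** *If $P$ is indecomposable and $c(P)=0$, then $P$ and $P^*$ are not both perfect.*

*Proof.* Let $P$ be a counterexample of least dimension. Then $r\ge2$.

Suppose that $c(v)=0$ for a part $v\ne0,m$. By 3.1, $P$ is an extension with $B=\emptyset$ of an indecomposable perfect face $P'$ with $c(P')=0$. Lift each vertex of $(P')^*$ to some $w\in W$ vanishing on the $x_j$. By (6), these lifts satisfy $w(a_s+e_s)\le w(z)$. They therefore identify $\Pi((P')^*)$ with a coordinate face of $\Pi(P^*)$, and $P'$ is a smaller counterexample.

By 1.6 and symmetry, we conclude that
$$c(v)<0\quad\text{for all proper nonzero parts $v$ of $P$ and of $P^*$.}\tag{7}$$
In particular, (1) applied to $P^*$ shows that every maximal clique has at least three vertices.

**Step 1. A separator.** We adapt the familiar argument for Dirac's lemma on chordal graphs [Dir61]. Choose a maximal part $v\ne0,m$ with $P_v$ indecomposable. Then $c(v)=-1$. Put
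$$u=m-v,\qquad k=|u|,\qquad K=V\cap F_v,\qquad J=V\cap F_u,\qquad D=V\setminus(K\cup J).$$
There are no edges between $K$ and $J$, so $D\ne\emptyset$. Each $x\in D$ has a neighbour in $K$, since $x\notin F_u$. It is also adjacent to every $j\in J$. Otherwise the component of $V\cap F_{m-j}$ containing $K\cup\{x\}$ would contradict the choice of $v$.

So the generators of $G_u$ are the unions of a maximal clique of $J$ and a maximal clique of $D$. Hence $G_u$ is the cone over $P_u^*\times Z$, where $Z\subset\mathbb R^D$ is the convex hull of the incidence vectors of the maximal cliques of $D$. By (1),
$$\dim P_u+\dim Z=2k .$$

Let $R$ be a maximal stable subset of $D$. It extends to a maximal stable subset of $V$ by vertices of $K$. Hence
$$\rho(R):=\Sigma R-u$$
is a part with $\rho(R)\le v$. It is nonzero since $R\not\subset F_u$, so $\#R\ge k+1$. Each maximal clique of $D$ meets $R$ exactly once. Thus $Z$ projects onto a simplex with $\#R$ vertices, and $\dim Z\ge k$.

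Suppose that $\dim Z=k$. Then $Z$ is a simplex and $\dim P_u=k$. Write $m^*$ as a sum of elements of $W$, and let $y$ be the sum of the $k$ terms lying in $G_u$. These cliques are disjoint and cover $J$. So $y/k$ lies in the relative interior of the product of $P_u^*$ with a facet of $Z$. This gives $c(y)=0$, contrary to (7).

Since $\dim P_u\geq k-1$, we get $\dim Z=k+1$ and $\dim P_u=k-1$. So $P_u$ has degree $0$ and is a unimodular simplex. Thus $J$ is a stable set with sum $u$.

**Step 2. Some stable subset of $D$ has $k+2$ elements.** Suppose that all maximal ones have $k+1$ elements. Consider the projection of $Z$ onto a $k$-simplex given by one of them. The fibres over the vertices are points and parallel segments, with at least one segment.

Choose $x\in D$ which is nonconstant along the segments, and a maximal stable set $R\ni x$ in $D$. On every segment, $x$ equals $1$ at one end, and a fixed second element of $R$ equals $1$ at the other end. The remaining $k-1$ elements of $R$ are supported on the point fibres. So there are at most two segments.

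If there is one segment, $Z$ is a simplex. Its $k+2$ facets are cut out by elements of $D$, which form a stable set. This is excluded.

So $Z$ is a $(k-1)$-fold pyramid over a parallelogram. An affine function with values $0,1$ at the vertices equals $1$ on no vertex, on one side, or on the whole of the parallelogram. Every maximal stable subset of $D$ partitions the $k+3$ vertices of $Z$ into $k+1$ supports. Hence each $x\in D$ is supported either on one side or on one apex.

Let $D_0,D_1$ and $D_0',D_1'$ be the sets of elements supported on the two pairs of opposite sides. For a fixed $j\in J$, the four sets $w_{ab}=\{j\}\cup D_a\cup D_b'$ are distinct maximal cliques.

Since $K$ is connected, there is a sequence $w_1,\dots,w_l$ of maximal cliques meeting $K$ such that consecutive ones meet, $w_1$ meets $D_0\cup D_1$, and $w_l$ meets $D_0'\cup D_1'$. Take a shortest one. We may assume that $w_1$ meets $D_0$ and $w_l$ meets $D_0'$. Append $w_{00}$ if $l$ is even, and $w_{10},w_{01}$ if $l$ is odd. No $w_i$ contains $j$, so by minimality no vertex lies in three of these cliques. This contradicts (G4).

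**Step 3. Types and frames.** By Step 2, $Z$ is a simplex. Number the maximal cliques of $D$ by $I=\{0,\dots,k+1\}$. The *type* of $x\in D$ is the set of indices of the cliques containing it. Two elements of $D$ are adjacent exactly when their types meet, and every one-element type occurs. Maximal stable subsets of $D$ have at least $k+1$ elements. So types have at most two elements, and any two types with two elements meet.

A *frame* consists of a set $R=\{p_i: i\in I\}$, with $p_i$ of type $\{i\}$, and vertices $z,z'\in K$ with $z+z'=\rho(R)$. Every such $R$ extends to a frame. Frames have the following four properties.

**(a)** *Every circuit in $K$ through $z$ and $z'$ has sum $v$.*

Let $v'$ be its sum, so that $c(v')=-1$. The face $F_{v'+u}$ contains $F_{v'}$, $J$ and $R$. The set $J\cup R$ spans $2k+1$ dimensions modulo $F_v$. So $c(v'+u)\ge0$, and $v'=v$ by (7).

By 3.3 such a circuit exists, and we fix one. It has $2|v|$ elements, so it spans the same space as $F_v$.

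**(b)** *The vertices $z$ and $z'$ lie on the same side of it.*

Otherwise $z+\Sigma U=z'+\Sigma U'=v$, and $2m=\Sigma R+\Sigma J+\Sigma U+\Sigma U'$. The span of these $2r$ vertices contains $z\pm z'$, so they form a basis of $M_{\mathbb R}$. This gives a non-integral vertex of $\Phi(P)$.

Write the circuit as
$$z+z'+\Sigma J'=\Sigma R'=v,$$
and put $\Omega=J\cup R\cup J'\cup R'$. Then $m=\Sigma R+\Sigma J'=\Sigma J+\Sigma R'$. So the $2r$ elements of $\Omega$ are dependent, while $\Omega\cup\{z\}$ spans $M_{\mathbb R}$. Let $\eta$ be the linear form with
$$\eta(\Omega)=0,\qquad\eta(z)=1,\qquad\eta(z')=-1.$$
The point $m$ lies in the relative interior of the cone over $\Omega$, which spans $\ker\eta$. So (G1) gives the next property.

**(c)** *A vertex $x$ with $\eta(x)=0$ lies in a maximal stable set contained in $\Omega\cup\{x\}$. Two vertices with $\eta(x)>0>\eta(x')$ lie together in a maximal stable set contained in $\Omega\cup\{x,x'\}$.*

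If $x$ has type $\{i\}$, with $x'\in K$ in the second case, this stable set avoids $J$. It meets every maximal clique, so it contains all $p_l$ with $l\ne i$.

**(d)** *The form $\eta$ vanishes on every vertex $x$ of a type $\{i\}$.*

If $\eta(x)>0$, then (c) shows that $z'$ is adjacent to no $p_l$ with $l\ne i$. Now $z'\le\Sigma R$ gives $z'\le p_i$, which is absurd. The case $\eta(x)<0$ is symmetric.

**Step 4. At most one two-element type occurs.** Suppose that $x$ has type $\{0,1\}$ and $x'$ has type $\{0,2\}$. Choose $p_l$ of type $\{l\}$ for $l\ge1$. By Step 1,
$$z:=x+\sum_{l\ne0,1}p_l-u\qquad\text{and}\qquad z':=x'+\sum_{l\ne0,2}p_l-u$$
are vertices in $K$. Put $p_0:=u+z+z'-\sum_{l\ge1}p_l$.

A maximal clique contains at most one $p_l$ with $l\geq 1$. If it contains one and avoids $J$, it contains $z$ or $z'$. So $p_0\ge0$. It has height $1$, and its values on $G_u$ show that it is a vertex of type $\{0\}$. We obtain a frame for which $\eta(x)=1$ and $\eta(x')=-1$. But $x$ and $x'$ are adjacent, contrary to (c).

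**Step 5. The set $K$ is a circuit.** Fix a frame, and put $U=\{z,z'\}\cup J'$. Call $i\in I$ *free* if it lies in no two-element type. By Step 4 there is a free index $i$. Maximal cliques have at least three vertices, so there is $x\ne p_i$ of type $\{i\}$. Replacing $p_i$ by $x$ gives a second frame, with vertices $q,q'\in K$ satisfying
$$z+z'+x=p_i+q+q'.\tag{8}$$

Consider any $t\in K\setminus(U\cup R')$. By (G1) there is a stable set $S\subset U\cup R'$ with $t+\Sigma S=v$. The set $S$ meets both $U$ and $R'$, since $t$ lies in neither. So
$$t+\Sigma(S\cap R')=\Sigma(U\setminus S)\qquad\text{and}\qquad t+\Sigma(S\cap U)=\Sigma(R'\setminus S)$$
are circuits with sums different from $v$. By (a), $S$ contains exactly one of $z,z'$. In particular $\eta(t)\ne0$.

We next show that $q,q'\in R'$. By (c) and (d), applied to $x$, there is $S'\subset J'\cup R'$ with $q+q'+\Sigma S'=v$. This means
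$$q+q'+\Sigma(S'\cap J')=\Sigma(R'\setminus S').$$
If $\eta(q)\ne0$, this is a circuit. By (a) for the second frame its sum is $v$. Then $S'=J'$ and $x=p_i$, a contradiction. So $\eta(q)=\eta(q')=0$, and $q,q'\in J'\cup R'$ by the previous paragraph. The set $J'\cup R'$ is linearly independent, so $q,q'\in R'$. Moreover $R'\ne\{q,q'\}$, because $q+q'\ne z+z'$.

If a vertex $t$ as above exists, then (a) for the second frame shows that $S$ also contains one of $q,q'$. Say $z',q\in S$, so that these two vertices are not adjacent. Then (8) gives $z'\le p_i+q'$. Thus $p_i+q'-z'$ is a vertex of type $\{i\}$ on which $\eta$ does not vanish, contrary to (d). We conclude that $K=U\cup R'$.

**Step 6. The contradiction.** For each free index $i$, Step 5 gives a two-element set $T_i\subset R'$ with
$$z+z'\le p_i+\Sigma T_i,\qquad z+z'\ne\Sigma T_i .$$
A clique contains at most one element of $R$ and at most one of $R'$. Suppose that $i\ne l$ are both free. If $T_i=T_l$, then $z+z'\le\Sigma T_i$, which is impossible since both sides have height $2$. If $T_i\ne T_l$, then
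$$p_i+p_l+\Sigma(T_i\cap T_l)-z-z'$$
is a nonzero lattice point of $C$ of height at most $1$. It is therefore a vertex of type $\{i,l\}$, which is also impossible.

So there is only one free index. Hence $k=1$ and $J=\{j\}$. We may assume that $i=2$ and that some vertex $x_0$ has type $\{0,1\}$. By Step 1,
$$x_0+p_2=j+z_0,\qquad x_0+x=j+z_0'$$
with $z_0,z_0'\in K$. By (8), $z_0'+z+z'=z_0+q+q'$. This nontrivial relation must be the relation of the circuit $K$, so $R'=\{z_0,q,q'\}$. Therefore $x_0=j+z_0-p_2$ is the only vertex of its type, and $\eta(x_0)=0$.

Thus $\eta$ vanishes on all vertices except $z,z'$. By symmetry, the form $\eta'$ of the second frame vanishes on all vertices except $q,q'$.

Each of $p_0,p_1$ lies in a maximal clique meeting $K$. Such a clique contains one of $z,z'$ and one of $q,q'$. Adding $\pm\eta$ or $\pm\eta'$ exchanges these vertices and again gives a lattice point of $P^*$. So there are maximal cliques through the triples
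$$(p_0,z,q),\qquad(p_0,z',q'),\qquad(p_1,z,q').$$
They meet pairwise. A common vertex could lie in neither $K$ nor $J$, so it would have type $\{0,1\}$. But all three cliques avoid $j$, $z_0$ and $p_2$, and hence vanish at $x_0$. This contradicts (G4). ∎

**Proof of the main theorem.** Case (1) is 3.2, and the converse statements follow from 2.4.

Let $n=2d-1$. By 4.1, after passing to the dual if necessary, $P$ is not perfect. We show by induction on $n$ that every indecomposable non-perfect $P$ with $c(P)=0$ is obtained from the dual of a Gorenstein edge polytope by admissible extensions.

Choose a vertex of $\Phi(P)$ whose fractional part $v\neq0$ has maximal height. By 1.2 and 1.6, $c(v)=0$. The polytope $P_v$ is not perfect. The polytope $P_{m-v}$ is perfect, since otherwise $\Phi(P_v)\times\Phi(P_{m-v})$ would have a vertex with a larger fractional part.

If $v\ne m$, then by 3.1, $P$ is an admissible extension of a face $P_{v'}\supset P_v$. This face is indecomposable and not perfect, so the induction hypothesis applies.

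If $v=m$, then by 1.2 we have $2m=x_1+\dots+x_{2d}$ for linearly independent vertices $x_i$. The map $w\mapsto(w(x_i))_i$ identifies $N$ with a lattice $\Lambda$ of integer vectors with even sum, and it sends $m^*$ to $\mathbf 1$. Each $w\in W$ goes to a nonnegative vector with sum $2$, that is, to an edge or loop of a graph $\Gamma$. These vectors span $\mathbb R^{2d}$, so $\Gamma$ has no bipartite component. Hence $P^*\cong P(\Gamma,\Lambda)$. ∎

## 5. Gorenstein toric Mukai varieties

The indecomposable Gorenstein polytopes of degree $1$ are $[-1,1]$ and the unit square. By [BJ10], those of degree $2$ are the $16$ reflexive polygons, the $14$ polytopes $P_i$ with $i\ne3$, and $Q_1,Q_2,Q_4,Q_5$. The main theorem gives the following.

**Corollary 5.1.** *Let $P$ be an indecomposable $5$-dimensional Gorenstein polytope of degree $3$. Then $P$ or $P^*$ is a Gorenstein edge polytope on six vertices, an admissible extension of some $P_i$ with $k=1$, or an admissible extension of $[-1,1]$ with $k=2$.*

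For dimension $6$ we need a practical test for admissibility.

**Lemma 5.2.** *Let $P$ be perfect and $\emptyset\ne A\subset V$. If the graph of $\varphi(y)=\min_Ay$ over $P^*$ has only lattice vertices, then $A$ is an intersection of maximal cliques. Conversely, the graph has only lattice vertices if $A$ is a single vertex or a translate of a maximal clique.*

*Proof.* Since $\varphi\ne0$, some maximal clique contains $A$. Let $x$ lie in all such cliques. Then $y(x)\ge\varphi(y)$ at all lattice points of $P^*$, and hence on $P^*$. Taking $y$ which vanishes at $x$ and at no other vertex gives $x\in A$.

For a single vertex, $\varphi$ is linear. For a maximal clique $w$ we have $\varphi(y)=\max\{t:y-tw\in C^\vee\}$. Its linearity domains are the pyramids with apex $w$ over the facets of $P^*$ not containing $w$. Translating $A$ adds an integral linear function to $\varphi$. ∎

We write Cayley polytopes of faces of a unimodular simplex as lists of words in its vertices $0,1,2,\dots$. In this notation,
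$$Q_1=01*12*02,\quad Q_2=012*01*02,\quad Q_4=012*012*012,\quad Q_5=012*012*01 .$$
Call the three words $\alpha,\beta,\gamma$. The vertices are then cells of a matrix with rows $\alpha,\beta,\gamma$ and columns $0,1,2$. The maximal cliques are the rows, the columns, and in addition:

- in $Q_1$, the pairs $\{\alpha0,\beta2\}$, $\{\beta1,\gamma0\}$ and $\{\gamma2,\alpha1\}$;
- in $Q_2$, the sets $\{\alpha0,\alpha1,\gamma0\}$ and $\{\alpha0,\alpha2,\beta0\}$;
- in $Q_5$, the square $\square=\{\alpha0,\alpha1,\beta0,\beta1\}$.

A rectangle $X\times Y$ of cells is the Minkowski sum of translates of one of its rows and one of its columns. The corresponding extension with $k=1$ appends the letter $3$ to the words in $X$ and adds the word $Y3$.

**Theorem 5.3.** *Up to isomorphism, the indecomposable $6$-dimensional Gorenstein polytopes of degree $3$ are the $15$ polytopes in the table below. The numbers of non-pyramids of degree $3$ in dimensions $6,7,8$ are $34,5,1$, and there are none in higher dimensions.*

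| | Polytope | Vertices, facets | Extension data |
|---|---|---|---|
| $S_1$ | $01*12*23*03$ | 8, 16 | point, $k=3$ |
| $S_2$ | $01*12*023*03$ | 9, 14 | square: a vertex, $k=2$; $Q_1$: $\gamma0$ |
| $S_3$ | $013*12*023*03$ | 10, 12 | square: a side, $k=2$; $Q_1$: $\alpha\gamma\times0$ |
| $S_4$ | $0123*01*02*03$ | 10, 14 | $Q_2$: $\alpha0$ |
| $S_5$ | $0123*01*02*13$ | 10, 13 | $Q_2$: $\alpha1$ |
| $S_6$ | $012*013*02*13$ | 10, 12 | $Q_2$: $\beta1$ |
| $S_7$ | $0123*012*01*03$ | 11, 12 | $Q_2$: $\alpha\times01$; $Q_5$: $\alpha0$ |
| $S_8$ | $012*012*013*03$ | 11, 11 | $Q_2$: $\beta\times01$; $Q_5$: $\gamma0$ |
| $S_9$ | $0123*0123*01*03$ | 12, 11 | $Q_2$: $\alpha\times012$; $Q_5$: $\alpha\beta\times0$ |
| $S_{10}$ | $012*012*013*013$ | 12, 10 | $Q_5$: $\gamma\times01$ |
| $S_{11}$ | $0123*012*012*03$ | 12, 10 | $Q_2$: $\alpha\beta\times01$; $Q_4$: $\alpha0$ |
| $S_{12}$ | $0123*0123*01*013$ | 13, 10 | $Q_5$: $\alpha\beta\times01$; $Q_5$: $\alpha\beta\gamma\times0$ |
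| $S_{13}$ | $0123*0123*0123*03$ | 14, 9 | $Q_4$: $\alpha\beta\gamma\times0$; $Q_5$: $\alpha\beta\gamma\times01$ |
| $S_{14}$ | $0123*0123*0123*0123$ | 16, 8 | $Q_4$: $\alpha\beta\gamma\times012$ |
| $S_{15}$ | $[0,1]^3*[0,\varepsilon_1]*[0,\varepsilon_2]*[0,\varepsilon_3]$ | 14, 10 | $Q_5$: $A_0=\square$, $A_1=\{0\}$ |

*Proof.* By 3.2 and 2.4, we must list the admissible extensions with $B=\emptyset$ of the point ($k=3$), of the square ($k=2$), and of $Q_1,Q_2,Q_4,Q_5$ ($k=1$). Permuting the $A_s$, or translating them by vectors with sum zero, does not change the extension.

In each of these polytopes, a nonempty intersection of maximal cliques is a vertex or a translate of a maximal clique. So by 5.2, admissibility means that every sum of $k$ of the $A_s$ is a point or a translate of a maximal clique. This gives one datum for the point and two for the square.

For $k=1$, suppose first that one summand is a point. The other is then an intersection of maximal cliques. Up to automorphisms there are $2,6,2,6$ such intersections in $Q_1,Q_2,Q_4,Q_5$ respectively. Besides permutations of rows and columns and transposition, we use here the automorphism of $Q_2$ exchanging $\alpha1$ and $\beta0$, and the transitivity of $\operatorname{Aut}Q_1$ on its nine maximal cliques.

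If neither summand is a point, then up to automorphisms the sum is $\alpha\beta\times01$ in $Q_2$, all of $Q_4$, or one of $\alpha\beta\times01$ and $\alpha\beta\gamma\times01$ in $Q_5$.

These $23$ data are those in the table. Two data in the same line give the same matrix, up to permutations of rows and columns and transposition.

By the proof of 2.4, an extension adds $k(k+1)+kb$ facets, where $b$ is the number of maximal cliques containing $A_0+\dots+A_k$. The resulting numbers of vertices and facets distinguish all lines except $S_3,S_6$ and $S_{10},S_{11}$. The Gorenstein point is a sum of vertices in $4$ ways for $S_3$ and in $5$ ways for $S_6$, so $S_3\not\cong S_6$. Their duals are two non-isomorphic members of the list with $12$ vertices and $10$ facets. Hence $S_{10}\not\cong S_{11}$.

It remains to count the free joins of degree $3$ in which no factor is a point.

- In dimension $6$ they are the joins of the square with $P_1,\dots,P_{15}$ and of $[-1,1]$ with $Q_1,Q_2,Q_4,Q_5$. With the table this gives $15+4+15=34$ polytopes.
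- In dimension $7$ they are the joins of the square with $Q_1,\dots,Q_5$.
- In dimension $8$ there is only the join of three squares, and no higher dimension occurs. ∎
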